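\documentclass[a4paper,11pt]{amsproc}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\title[Equidistribution of word values: a short proof]{A short proof of the equidistribution of word values in symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\cyc}{cyc}
\newcommand{\E}{\mathbb{E}}
\newcommand{\unif}{\mu_{\mathrm{unif}}}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Alekseev, Schneider and Thom that the values of a regular word with constants in $S_n$ are, up to conjugation, asymptotically equidistributed. The proof also improves the rate from $n^{-1/3+\varepsilon}$ to the optimal $(\ln n)/n$.
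\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $S_n$ be the symmetric group, acting from the right on $[n]=\{1,\dots,n\}$, and let $\mathbb F_r$ be the free group on $x_1,\dots,x_r$. An element $w\in S_n\ast\mathbb F_r$ is called a \emph{word with constants}. Substituting a uniformly random tuple $\sigma=(\sigma_1,\dots,\sigma_r)\in S_n^r$ for the variables gives a random permutation $w(\sigma)$, whose law we denote by $\mu_w$. How close is $\mu_w$ to the uniform measure $\unif$? For $w\in\mathbb F_r$, the two agree for all $n$ exactly when $w$ is primitive \cite{PP}, and the number of cycles of $w(\sigma)$ of any fixed length is well understood \cite{Nica,HP}. Schneider and Thom \cite{ST} showed that the values of any non-trivial $w\in\mathbb F_r$ become dense in the normalized Hamming metric
$$d(\pi,\tau)=\frac1n\,\bigl|\{a\in[n]\mid a\pi\neq a\tau\}\bigr|.$$
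Alekseev, Schneider and Thom \cite{AST} then proved that these values are asymptotically equidistributed with respect to this metric. Their theorem also allows constants, and we recall the terms needed to state it.

We call $x_1^{\pm1},\dots,x_r^{\pm1}$ \emph{letters}. Every word with constants has a unique \emph{reduced form}
$$w=c_1y_1c_2y_2\cdots c_ly_lc_{l+1},$$
with letters $y_j$ and constants $c_j\in S_n$, in which no critical constant is trivial. Here $c_j$ is \emph{critical} if $2\le j\le l$ and $y_j=y_{j-1}^{-1}$.\footnote{In \cite{AST}, critical constants are required to be non-central. This is the same condition for $n\geq3$, and for $n\le2$ the theorems below hold trivially because $d\le 1$.} The number $l$ is the \emph{length} of $w$. The word $w$ is \emph{regular} if no conjugate of $w$ lies in $S_n$ and no critical constant of $w^2$ has a fixed point.

For probability measures $\mu,\nu$ on $S_n$, the \emph{Kantorovich--Rubinstein distance} $d(\mu,\nu)$ is the minimum of $\E\,d(\pi,\tau)$ over all random pairs $(\pi,\tau)$ with marginals $\mu$ and $\nu$. We write $\Sigma(\mu)$ for the average of the conjugates of $\mu$.

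\begin{theorem}[{\cite[Theorem 1.2]{AST}}]\label{thm:ast}
For every $\varepsilon>0$ there is $c_\varepsilon>0$ such that, for all $n\ge1$ and all regular $w\in S_n\ast\mathbb F_r$ of length $l\ge1$,
$$d(\Sigma(\mu_w),\unif)\le c_\varepsilon\, l^2\, n^{-1/3+\varepsilon}.$$
\end{theorem}

We prove it in the following stronger form, where $H_n=1+\frac12+\dots+\frac1n$.

\begin{theorem}\label{thm:main}
For all $n\ge1$ and all regular $w\in S_n\ast\mathbb F_r$ of length $l\ge1$,
$$d(\Sigma(\mu_w),\unif)\le (l^2+1)\,\frac{H_n}{n}.$$
\end{theorem}

Since $H_n\le\sum_{k\le n}k^{-1/3}\le\frac32n^{2/3}$, this gives Theorem \ref{thm:ast} with $c_\varepsilon=3$ for every $\varepsilon$. A non-trivial $w\in\mathbb F_r$ is regular and satisfies $\Sigma(\mu_w)=\mu_w$, so we also obtain:

\begin{corollary}\label{cor:free}
Every non-trivial $w\in\mathbb F_r$ of length $l$ satisfies
$$d(\mu_w,\unif)\le (l^2+1)\,\frac{1+\ln n}{n}.$$
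\end{corollary}

The order $(\ln n)/n$ is attained by $w=x_1^2$, see Remark \ref{rem:sharp}.

From \cite{AST} we keep the idea that it suffices to show that $w(\sigma)$ has few cycles. There, this is shown by following many points simultaneously under a high power of $w$, with a case analysis of free and forced steps in the tradition of \cite{BS}. An argument of Eberhard and Jezernik \cite[Appendix A]{EJ} turns the outcome into a tail bound for short cycles, and short cycles are then balanced against long ones. Our proof follows no trajectory, uses no tail bound (nor does it reprove that one), and treats cycles of all lengths together. It assembles the cycles by tying pieces of string, and charges each cycle to a path of length at most two in a graph of degree at most $l$.

Tying ends one pair at a time is a classical way to count random loops, familiar from the spaghetti puzzle. It has been used to count faces of random surfaces and graph embeddings, see for example \cite{BM,PS,CM}, and we borrow it from there. In our situation each random choice ties up to $l$ knots at once, and a cycle may pass through several of them. Lemma \ref{lem:charge} is what we add in order to handle this.

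Section \ref{sec:invariant} deduces Theorem \ref{thm:main} from an estimate for the expected number of cycles, and Section \ref{sec:proof} proves that estimate. No results from the literature are needed.

\section{Invariant measures and the number of cycles}\label{sec:invariant}

Let $\cyc(\pi)$ be the number of cycles of $\pi\in S_n$, including fixed points.

\begin{lemma}[{cf.\ \cite[Lemmas 2.1 and 2.2]{AST}}]\label{lem:coupling}
If $\pi$ and $\tau$ are random elements of $S_n$ with laws $\mu$ and $\nu$, then
$$d(\Sigma(\mu),\Sigma(\nu))\le\frac{\E\cyc(\pi)+\E\cyc(\tau)}{n}.$$
\end{lemma}

\begin{proof}
Write $\pi$ in cycle notation, longest cycles first, and overwrite the entries with $1,2,\dots,n$ from left to right. The result is a conjugate $\bar\pi$ of $\pi$ that maps $a$ to $a+1$ for all but $\cyc(\pi)$ points $a$. Define $\bar\tau$ in the same way, so that $d(\bar\pi,\bar\tau)\le(\cyc(\pi)+\cyc(\tau))/n$. Now conjugate $\bar\pi$ and $\bar\tau$ by the same independent uniform element of $S_n$. This preserves their distance and gives them the laws $\Sigma(\mu)$ and $\Sigma(\nu)$.
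\end{proof}

The main estimate is the following.

\begin{proposition}\label{prop:cycles}
If $w\in S_n\ast\mathbb F_r$ is regular of length $l$ and $\sigma\in S_n^r$ is uniformly random, then
$$\E\cyc(w(\sigma))\le l^2H_n.$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Lemma \ref{lem:coupling} to $\pi=w(\sigma)$ and $\tau=\sigma_1$. By Proposition \ref{prop:cycles} for the words $w$ and $x_1$, the two expectations are at most $l^2H_n$ and $H_n$.
\end{proof}

\begin{remark}\label{rem:sharp}
The dependence on $n$ cannot be improved. Multiplication by a transposition changes the number of cycles by one, so $|\cyc(\pi)-\cyc(\tau)|\le n\,d(\pi,\tau)$. Squaring a permutation adds one cycle for each cycle of even length, and a uniform permutation has on average $1/k$ cycles of length $k$, for $1\le k\le n$. Hence
$$d(\mu_{x_1^2},\unif)\ge\frac{\E\cyc(\sigma_1^2)-\E\cyc(\sigma_1)}{n}=\frac{H_{\lfloor n/2\rfloor}}{2n}.$$
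\end{remark}

\section{Proof of the cycle estimate (Proposition \ref{prop:cycles})}\label{sec:proof}

We first reduce $w$ cyclically. Split its reduced form as $uvu^{-1}$, with $u=c_1y_1\cdots c_ty_t$ and $t\ge0$ maximal. By regularity $v$ contains a letter, and by maximality no letters cancel in $v\cdot v$. So the critical constants of $v^2$ are among those of $w^2=uv^2u^{-1}$. Since conjugation does not affect $\cyc(w(\sigma))$, we may replace $w$ by $v$, which is no longer than $w$, and move its last constant to the front. Then $w=c_1y_1\cdots c_ly_l$ and, with indices read modulo $l$,
\begin{equation}\label{eq:regular}
c_j\text{ has no fixed point whenever }y_j=y_{j-1}^{-1}.
\end{equation}
Let $l_i$ be the number of $j$ with $y_j=x_i^{\pm1}$, so that $l_1+\dots+l_r=l$.

\medskip
\emph{Pegs and strings.} Take a \emph{peg} $(a,y)$ for each $a\in[n]$ and each letter $y$. For each $a\in[n]$ and $j\in\mathbb Z/l\mathbb Z$, stretch a directed \emph{string} between two pegs,
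$$s(a,j)\colon\quad (a,\,y_{j-1}^{-1})\longrightarrow(ac_j,\,y_j),$$
and mark its tail with $j-1$ and its head with $j$. The peg $(a,y)$ then holds one head marked $j$ for each $j$ with $y_j=y$, and one tail marked $j$ for each $j$ with $y_j=y^{-1}$. In particular, each peg $(a,x_i^{\pm1})$ holds exactly $l_i$ ends. Condition \eqref{eq:regular} says that no string has both ends on the same peg.

\medskip
\emph{Tying.} Reveal the values $a\sigma_i$ one at a time, in the lexicographic order of the pairs $(i,a)$. In step $(i,a)$, consider the pegs
$$p=(a,\,x_i)\qquad\text{and}\qquad q=(a\sigma_i,\,x_i^{-1}).$$
Tie each end on $p$ to the end on $q$ with the same mark, and remove these two pegs. All other ends stay where they are. From then on, strings that are tied together count as a single string, which may be closed.

In the course of the process, each peg $(a,y)$ is paired with $(a\,y(\sigma),y^{-1})$. So after the last step all strings are closed, and $s(a,j)$ is followed by $s(ac_jy_j(\sigma),j+1)$. Passing through $l$ knots therefore leads from $s(a,1)$ to $s(a\,w(\sigma),1)$. It follows that the final number of closed strings is $\cyc(w(\sigma))$.

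At any time, the remaining pegs and the strings that are not yet closed form a multigraph, which we regard as undirected. Let $N_{i,a}$ be the number of paths of length one or two from $p$ to $q$ in this multigraph just before step $(i,a)$. Paths that use different strings are counted separately.

\begin{lemma}\label{lem:charge}
For every $\sigma\in S_n^r$ we have $\cyc(w(\sigma))\le\sum_{i,a}N_{i,a}$.
\end{lemma}

\begin{proof}
Call a string a \emph{loop} if it is closed or has both ends on the same peg. Let $C$ be one of the final closed strings. At the start there are no loops, so there is a first step $(i,a)$ that produces a loop $L\subseteq C$. Just before this step, $L$ consists of one or more strings, which we call its pieces. Each piece has an end on $p$ or $q$, and no piece is a loop.

If some piece has both ends in $\{p,q\}$, then it joins $p$ to $q$, because it is not a loop. Otherwise every piece gets tied at exactly one end. Then $L$ is not closed and consists of exactly two pieces, one taken from $p$ and one from $q$. Since $L$ is a loop, their other ends lie on a common peg, so they form a path of length two from $p$ to $q$.

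In both cases $C$ contains a path counted by $N_{i,a}$. Different closed strings $C$ are disjoint, so they give different paths.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cycles}]
Condition on the values revealed before step $(i,a)$. They determine the multigraph, in which $p$ has degree $l_i$ and every peg has degree at most $l$. Hence at most $l_i+l_i(l-1)=l_il$ paths of length one or two start at $p$. The value $a\sigma_i$ is uniform among the $n-a+1$ values that $\sigma_i$ has not yet taken, so each of these paths ends at $q$ with probability at most $1/(n-a+1)$. By Lemma \ref{lem:charge},
\[
\E\cyc(w(\sigma))\le\sum_{i=1}^r\sum_{a=1}^n\frac{l_i\,l}{n-a+1}=l^2H_n.\qedhere
\]
\end{proof}

\end{document}
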